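\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Dimension-free relaxation at every temperature for the noisy Brockett flow and for symplectic Itzykson--Zuber measures}
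\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brockett's double-bracket flow diagonalises a Hermitian matrix and sorts its eigenvalues. When the flow is coupled to a heat bath, its equilibrium is an Itzykson--Zuber measure, whose energy is far from convex. We prove that this diffusion has a spectral gap bounded below by a universal constant, for every matrix size, spectrum and temperature. The underlying result is a Poincar\'e inequality for the unitary Itzykson--Zuber measure with one equally spaced spectrum. In the symplectic class we allow both spectra to be arbitrary, and we prove Talagrand's transport inequality with constant $7/3$. This second result extends to all symmetric spaces whose root multiplicities are at least three. The unitary and symplectic bounds are optimal in every dimension, up to the value of the constant. The proofs express the equilibrium as a mixture of heat kernel measures indexed by eigenvalue trajectories.
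\end{abstract}

\tableofcontents

\section{Introduction}

Many problems of linear algebra can be solved by a flow on a manifold of isospectral matrices. The best known example is Brockett's equation $\dot X=[X,[X,D]]$, where $X$ is Hermitian and $D=\mathrm{diag}(1,\dots,n)$ \cite{Bro91}. Almost all of its solutions converge to the diagonal matrix of sorted eigenvalues, and on tridiagonal matrices it is the Toda lattice \cite{BBR92}. Adding the Hamiltonian vector field of the energy and an isotropic noise gives
\begin{equation}\label{eq:brockett}
 \dd X_t=i[D,X_t]\,\dd t+\beta\,[X_t,[X_t,D]]\,\dd t+\sqrt2\sum_l[\xi_l,X_t]\circ\dd W^l_t .
\end{equation}
Here $(\xi_l)$ is a Hilbert--Schmidt orthonormal basis of $\mathfrak u(n)$ and $\beta\ge0$ is the inverse temperature. Diffusions of this type remain on a coadjoint orbit, preserve the Gibbs measure on it, and are ergodic there \cite{ADH18,ST23}. If we write $X=UBU^*$ with $B$ fixed, the Gibbs measure is the image of
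\begin{equation}\label{eq:iz}
 Z^{-1}\exp\big(\mathrm{Re}\Tr(AUBU^*)\big)\,\dd U
\end{equation}
for $A=\beta D$. Measures of the form \eqref{eq:iz}, on the orthogonal, unitary or symplectic group, are named after Harish-Chandra, Itzykson and Zuber \cite{HC57,IZ80}. They govern the angular variables of multi-matrix models, and they also appear in directional statistics and differential privacy \cite{LMV21}.

Ergodicity leaves open the question of how fast equilibrium is reached. For generic spectra the energy has $n!$ critical points on the orbit, and its saddles become arbitrarily flat as eigenvalues approach one another. The curvature of the group compensates for the lack of convexity when the product of the spectral widths of $A$ and $B$ is at most a small multiple of $n$. An analysis of the critical points applies when the temperature is small compared with the eigenvalue gaps. For an irregular spectrum, some degrees of freedom are hot while others are frozen, and neither argument applies. We ask whether there is a bound on the relaxation time which depends on none of these parameters.

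Our first result answers this question for \eqref{eq:brockett}. There is a universal constant $C_*$ such that the measure \eqref{eq:iz} on $U(n)$ satisfies
\[
 \Var(f)\le C_*\,\E|\nabla f|^2
\]
whenever the spectrum of $A$ or of $B$ is an arithmetic progression (Theorem \ref{thm:unitary}). Hence \eqref{eq:brockett} relaxes in $L^2$ at rate at least $1/C_*$, for all $n$, all $\beta$ and on every orbit.

Our second result answers it for all symplectic Itzykson--Zuber measures, in a stronger form. For arbitrary quaternionic Hermitian $A$ and $B$, the measure $\mu$ induced by \eqref{eq:iz} on the flag manifold satisfies
\[
 W_2(\nu,\mu)^2\le\tfrac73\,\mathrm{KL}(\nu|\mu)
\]
for every probability measure $\nu$ (Theorem \ref{thm:transport} and Corollary \ref{cor:sp}). The unitary case with two arbitrary spectra and the orthogonal case are not settled here.

\paragraph{Related works.}
At small coupling, concentration for measures such as \eqref{eq:iz} follows from the Bakry--\'Emery criterion, and it underlies the perturbative theory of \cite{CGM09}. At low temperature, polynomial mixing bounds for Riemannian Langevin dynamics are proved in \cite{LE23} on products of spheres and in \cite{CCI26} on more general manifolds. They assume a unique minimum up to symmetry, and their constants depend on the Hessian at the critical points. Mixing times for spiked quadratic energies on the sphere are studied in \cite{GGY26}. Polynomial-time samplers which do not use the Langevin dynamics are given in \cite{GLLR21} for the sphere and in \cite{LMV21} for $U(n)$. We know of no earlier bound on a family of full flag manifolds which is uniform in both the dimension and the temperature.

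Our proofs use several existing ideas. The relation between \eqref{eq:iz} and eigenvalue bridges is due to Matytsin and to Guionnet and Zeitouni \cite{Mat94,GZ02}, and Wu \cite{Wu24} exploits the log-concavity of Dyson's path measure. The process in Section \ref{sec:unitary} is the observation process of Eldan's stochastic localisation \cite{Eld13,EM22}. The use of symmetry to bound second derivatives from below by first derivatives goes back to Klartag \cite{Kla09} and to Barthe and Cordero-Erausquin \cite{BC13}. The passage from the Pr\'ekopa--Leindler inequality to a transport inequality follows Maurey \cite{Mau91} and Bobkov and Ledoux \cite{BL00}.

\paragraph{Plan of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and recalls the radial and angular parts of Brownian motion.
\item Section \ref{sec:angular} studies the angular part along a fixed radial trajectory. It satisfies a logarithmic Sobolev inequality whose constant does not depend on the trajectory.
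\item Section \ref{sec:unitary} controls the radial fluctuations in the unitary case, by two Riccati equations and an inequality between quadratic forms. That inequality is proved in Appendix \ref{app:aux}.
\item Section \ref{sec:transport} treats higher multiplicities, where the radial action has a uniformly convex potential term.
\item Section \ref{sec:examples} applies the results to the dynamics and shows that their order is optimal.
\end{itemize}

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Polar coordinates}
We refer to \cite{Hel84} for the structure theory. Let $\fg=\fk\oplus\fp$ be a real reductive Lie algebra with Cartan involution $\theta$. Fix an inner product for which $\theta$ is an isometry and $(\ad Y)^*=-\ad\theta Y$. Let $K$ be a compact connected group with Lie algebra $\fk$, acting on $\fg$ by $\Ad$ and carrying the induced bi-invariant metric. Let $\fa\subset\fp$ be maximal abelian, and let $M\subset K$ be its centraliser, with Lie algebra $\fm$. We give the flag manifold $K/M$ the quotient metric, and identify its functions with right $M$-invariant functions on $K$. Elements of $\fk$ act as left-invariant vector fields.

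We regard the restricted roots as vectors in $\fa$ and assume that there is at least one. Sums over $\alpha$ run over the positive roots, and $\fa_+$ is the open Weyl chamber. Choose an orthonormal basis $Y_{\alpha,1},\dots,Y_{\alpha,m_\alpha}$ of the root space $\fg_\alpha$, and set
\[
 \xi_{\alpha,j}=\frac{Y_{\alpha,j}+\theta Y_{\alpha,j}}{\sqrt2},\qquad e_{\alpha,j}=\frac{Y_{\alpha,j}-\theta Y_{\alpha,j}}{\sqrt2}.
\]
These are orthonormal bases of $\fk\ominus\fm$ and $\fp\ominus\fa$. The span $\fk_\alpha$ of the $\xi_{\alpha,j}$ is $M$-invariant, and
\begin{equation}\label{eq:brackets}
 [\xi_{\alpha,j},x]=-\alpha(x)e_{\alpha,j}\quad(x\in\fa),\qquad [\xi_{\alpha,j},e_{\alpha,j}]=-[Y_{\alpha,j},\theta Y_{\alpha,j}]=\alpha .
\end{equation}
The map $(kM,x)\mapsto Z=\Ad_kx$ is a diffeomorphism from $K/M\times\fa_+$ onto the regular elements of $\fp$. We call $x=\lambda(Z)$ the \emph{spectrum} and $kM$ the \emph{flag} of $Z$. For $a,b\in\overline{\fa_+}$, the Itzykson--Zuber measure on $K/M$ is
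\[
 \mu_{a,b}(\dd k)=I_b(a)^{-1}e^{\langle a,\Ad_kb\rangle}\dd k,\qquad I_b(a)=\int e^{\langle a,\Ad_kb\rangle}\dd k ,
\]
where $\dd k$ is the invariant probability measure.

The main examples are $\fg=\mathfrak{gl}_n(\mathbb C)$ and $\mathfrak{gl}_n(\mathbb H)$, with $\theta Y=-Y^*$ and inner product $\mathrm{Re}\Tr(Y^*Y')$. Then $K$ is $U(n)$ or $Sp(n)$, the space $\fp$ consists of the Hermitian matrices, $\fa$ of the real diagonal matrices, and $M$ of the diagonal elements of $K$. The positive roots are $x_i-x_j$ for $i<j$. They have $|\alpha|^2=2$, and $m_\alpha=2$ or $4$ respectively.

\subsection{Functional inequalities}
Let $\mu$ be a probability measure on a compact connected Riemannian manifold. We say that $\mu$ satisfies $\mathrm P(C)$ if $\Var_\mu(f)\le C\mu(|\nabla f|^2)$ for all smooth $f$. It satisfies $\mathrm T_2(C)$ if $W_2(\nu,\mu)^2\le C\,\mathrm{KL}(\nu|\mu)$ for all $\nu$, where $W_2$ is the quadratic Wasserstein distance and $\mathrm{KL}$ is the relative entropy. We use the following standard facts.
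\begin{enumerate}
\item[(F1)] The inequality $\Ent_\mu(f)\le\frac1{2\kappa}\mu(|\nabla f|^2/f)$, for all smooth $f>0$, implies $\mathrm P(1/\kappa)$. If $\mu$ has a smooth positive density, it also implies $\mathrm T_2(2/\kappa)$ \cite{OV00}.
\item[(F2)] Let $Q_Cf(y)=\inf_z\{f(z)+d(y,z)^2/C\}$. Then $\mathrm T_2(C)$ holds if and only if $\mu(e^{Q_Cf})\le e^{\mu(f)}$ for all continuous $f$ \cite{BG99}.
\item[(F3)] $\mathrm T_2(C)$ implies $\mathrm P(C/2)$. It also implies $\mu(f\ge\mu(f)+t)\le e^{-t^2/C}$ for $1$-Lipschitz $f$ and $t\ge0$ \cite{BG99,OV00}.
\end{enumerate}
Both $\mathrm P(C)$ and $\mathrm T_2(C)$ pass to weak limits, the latter by (F2).

\subsection{Reduction of Brownian motion}
Put $S_0(x)=\frac12\sum_\alpha m_\alpha\log\alpha(x)$. A standard Brownian motion in $\fp$ started at $a\in\fa_+$ can be written as $\Ad_{k_t}\gamma_t$, where $\gamma_0=a$, $k_0=e$ and
\begin{equation}\label{eq:skew}
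 \dd\gamma_t=\dd B_t+\nabla S_0(\gamma_t)\,\dd t,\qquad
 \dd k_t=\sum_{\alpha,j}\frac{k_t\,\xi_{\alpha,j}}{\alpha(\gamma_t)}\circ\dd B^{\alpha,j}_t .
\end{equation}
The Brownian motions $B$ in $\fa$ and $B^{\alpha,j}$ in $\mathbb R$ are independent. This is Dyson's decomposition \cite{Dys62}. Indeed, It\^o's formula and \eqref{eq:brackets} give $\dd(\Ad_k\gamma)=\Ad_k(\dd B-\sum e_{\alpha,j}\dd B^{\alpha,j})$. The process $\gamma$ never reaches a wall, because the singular elements of $\fp$ have codimension at least two.

\section{The angular diffusion}\label{sec:angular}

Let $\sigma=(\sigma_\alpha)$ be a family of positive, bounded, piecewise continuous functions on $[0,T]$. We denote by $\mu^\sigma$ the law of $k_TM$, where
\begin{equation}\label{eq:ang}
 \dd k_t=\sum_{\alpha,j}\sigma_\alpha(t)\,k_t\xi_{\alpha,j}\circ\dd B_t^{\alpha,j},\qquad k_0=e.
\end{equation}
The conditional law of the flag in \eqref{eq:skew}, given $\gamma$, is $\mu^\sigma$ with $\sigma_\alpha=1/\alpha(\gamma)$. We first estimate the dependence on $\sigma$.

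\begin{proposition}\label{prop:stab}
For any two such families,
\[
 W_2(\mu^\sigma,\mu^{\sigma'})^2\le\int_0^T\sum_\alpha m_\alpha(\sigma_\alpha-\sigma'_\alpha)^2\,\dd t .
\]
\end{proposition}
\begin{proof}
Drive $k$ and $k'$ by the same Brownian motions. The generator of the pair is half the sum of the second derivatives in $s$ along the curves $(ke^{s\sigma_\alpha\xi_{\alpha,j}},k'e^{s\sigma'_\alpha\xi_{\alpha,j}})$. Along such a curve, $k'k^{-1}$ follows a geodesic of speed $|\sigma_\alpha-\sigma'_\alpha|$.

Since $K$ has nonnegative sectional curvature, the function $s\mapsto d(e,g(s))^2-s^2$ is concave along every unit speed geodesic $g$. Averaging left translates of $d(e,\cdot)^2$ against an approximate identity therefore gives smooth functions $\chi$ with $\nabla^2\chi\le2$, which converge uniformly to $d(e,\cdot)^2$. Apply It\^o's formula to $\chi(k'_tk_t^{-1})$ and pass to the limit. This bounds $\E\,d(k_T,k'_T)^2$ by the stated integral. The projection to $K/M$ does not increase distances.
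\end{proof}

The next lemma says that $M$ rotates each space $\fk_\alpha$ at a definite rate.

\begin{lemma}\label{lem:casimir}
Let $(\zeta_l)$ be an orthonormal basis of $\fm$. Then $\sum_l|[\zeta_l,\xi]|^2\ge(m_\alpha-1)|\alpha|^2|\xi|^2$ for all $\xi\in\fk_\alpha$.
\end{lemma}
\begin{proof}
We may take $\xi=\xi_{\alpha,1}$. Let $Y=Y_{\alpha,1}$ and $Y'=Y_{\alpha,j}$, with $j\ne1$. The element $[\theta Y,Y']$ lies in $\fm\oplus\fa$, and it is orthogonal to $\fa$ because $Y\perp Y'$. It is therefore fixed by $\theta$, and it equals the $\fm$-component of $[\xi,\xi_{\alpha,j}]$. By \eqref{eq:brackets},
\[
 |[\theta Y,Y']|^2-|[Y,Y']|^2=\big\langle[\ad Y,(\ad Y)^*]Y',Y'\big\rangle=|\alpha|^2 .
\]
Hence $\sum_l\langle[\zeta_l,\xi],\xi_{\alpha,j}\rangle^2=\sum_l\langle\zeta_l,[\xi,\xi_{\alpha,j}]\rangle^2\ge|\alpha|^2$. Now sum over $j\ne1$.
\end{proof}

\begin{proposition}\label{prop:lsi}
Suppose that $\kappa_0:=\min_\alpha(m_\alpha-1)|\alpha|^2>0$. For every $T$, every $\sigma$ and every smooth $f>0$ on $K/M$,
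\[
 \Ent_{\mu^\sigma}(f)\le\frac1{2\kappa_0}\,\mu^\sigma\big(|\nabla f|^2/f\big).
\]
Moreover, $\mu^\sigma$ satisfies $\mathrm P(1/\kappa_0)$ and $\mathrm T_2(2/\kappa_0)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:stab} we may assume that $\sigma$ is piecewise constant. Let $\mathcal A_t=\frac12\sum_{\alpha,j}\sigma_\alpha^2\xi_{\alpha,j}^2$, and let $u$ solve $(\partial_t+\mathcal A_t)u=0$ with $u_T=f$. The operator $\mathcal A_t$ commutes with right translations by $M$, so $u_t$ is right $M$-invariant. It also commutes with an orthonormal frame $(R_i)$ of right-invariant vector fields, so each $R_iu$ solves the same equation as $u$. The chain rule, applied to $u\log u$ and to $\sum_i(R_iu)^2/u$, gives
\begin{align}
 (\partial_t+\mathcal A_t)(u\log u)&=\frac u2\sum_{\alpha,j}\sigma_\alpha^2(\xi_{\alpha,j}\log u)^2,\label{eq:ent}\\
 (\partial_t+\mathcal A_t)\frac{|\nabla u|^2}{u}&=u\sum_{\alpha,j}\sigma_\alpha^2\,|\nabla(\xi_{\alpha,j}\log u)|^2 .\label{eq:fisher}
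\end{align}
Here the gradients are taken on $K$. Since $\zeta_lu=0$, we have $\zeta_l\xi_{\alpha,j}\log u=[\zeta_l,\xi_{\alpha,j}]\log u$. Put $g_\alpha=\sum_j(\xi_{\alpha,j}\log u)\xi_{\alpha,j}\in\fk_\alpha$. Keeping only the derivatives along $\fm$ and using Lemma \ref{lem:casimir}, we obtain
\[
 \sum_j|\nabla(\xi_{\alpha,j}\log u)|^2\ge\sum_{j,l}\langle[\zeta_l,\xi_{\alpha,j}],g_\alpha\rangle^2=\sum_l|[\zeta_l,g_\alpha]|^2\ge\kappa_0|g_\alpha|^2 .
\]
Thus \eqref{eq:fisher} is at least $2\kappa_0$ times \eqref{eq:ent}. Integrating both along \eqref{eq:ang} and taking expectations proves the entropy inequality.

The operator $\mathcal A_t+\sum_l\zeta_l^2$ is elliptic on $K$ and agrees with $\mathcal A_t$ on right $M$-invariant functions. Hence $\mu^\sigma$ has a smooth positive density, and (F1) gives the remaining claims.
\end{proof}

\section{Unitary orbits with an equally spaced spectrum}\label{sec:unitary}

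\begin{theorem}\label{thm:unitary}
There is a universal constant $C_*$ with the following property. Let $A$ and $B$ be Hermitian $n\times n$ matrices, and suppose that the eigenvalues of one of them form an arithmetic progression. Then the measure \eqref{eq:iz} on $U(n)$, with the Hilbert--Schmidt metric, satisfies $\mathrm P(C_*)$.
\end{theorem}

Throughout this section $K=U(n)$, $n\ge2$ and $\rho=(n-1,n-3,\dots,1-n)$. We write $x_{ij}=x_i-x_j$ for any vector $x$. The Harish-Chandra--Itzykson--Zuber formula \cite{HC57,IZ80} states that $I_\rho(x)\prod_{i<j}x_{ij}$ is a constant multiple of $\det(e^{x_i\rho_j})$. This is a Vandermonde determinant, and so
\begin{equation}\label{eq:S}
 S(x):=S_0(x)+\log I_\rho(x)=\sum_{i<j}\log\sinh x_{ij}.
\end{equation}

\subsection{Two Riccati equations}
Let $L(t)=\coth t-1/t$ and $c(t)=L'(t)=t^{-2}-\sinh^{-2}t$, extended continuously to $t=0$. The vector $m=\nabla(S-S_0)$ has entries $m_i=\sum_lL(x_{il})$. On $\fa_+$ define the symmetric matrices
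\[
 \sN=-\nabla^2S_0,\qquad \sH=-\nabla^2S,\qquad \sC=\sN-\sH,\qquad \sR=-\tfrac12(m\cdot\nabla)\sN .
\]
Each has a quadratic form $y\mapsto\sum_{i<j}w_{ij}y_{ij}^2$. The weights $w_{ij}$ are, respectively,
\[
 x_{ij}^{-2},\qquad \sinh^{-2}x_{ij},\qquad c(x_{ij}),\qquad m_{ij}\,x_{ij}^{-3}.
\]
In particular all four matrices are positive semidefinite.

Both $e^{S_0}$ and $e^S$ are eigenfunctions of the Laplacian, so $\Delta S_0+|\nabla S_0|^2$ and $\Delta S+|\nabla S|^2$ are constant. We differentiate these two identities twice. With $\mathcal G=\frac12\Delta+\nabla S\cdot\nabla$ acting entrywise, the result is
\begin{equation}\label{eq:riccati}
 \mathcal G\sH=\sH^2,\qquad \mathcal G\sN=\sN^2-2\sR .
\end{equation}

\begin{lemma}\label{lem:forms}
There is a universal $\varepsilon_0>0$ such that, for all $n$, $x\in\fa_+$ and $y\in\mathbb R^n$,
\begin{align}
 2\sum_{i<j}y_{ij}^2\,x_{ij}^{-4}&\le|\sN y|^2,\label{eq:mel}\\
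 (1+\varepsilon_0)|\sC y|^2&\le2\langle y,\sR y\rangle.\label{eq:key}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app:aux}.
\end{proof}

\subsection{Variations of the radial process}
Fix $a\in\fa_+$ and $T<\infty$. Let $k\sim\mu_{a,\rho}$, and let $W$ be an independent Brownian motion in $\fp$. Consider
\begin{equation}\label{eq:obs}
 Z_t=a+t\Ad_k\rho+W_t .
\end{equation}
By the Cameron--Martin formula, the law of $Z$ on $[0,T]$ has density $e^{-T|\rho|^2/2}I_\rho(\lambda(Z_T))/I_\rho(a)$ with respect to that of $a+W$. This density depends only on the spectrum. Two consequences follow from \eqref{eq:skew}. First, given $\gamma=\lambda(Z)$, the flag of $Z_T$ still has law $\mu^\sigma$ with $\sigma_\alpha=1/\alpha(\gamma)$. Second, by Girsanov's theorem, $\gamma$ stays in $\fa_+$ and solves
\begin{equation}\label{eq:radial}
 \dd\gamma_t=\dd B_t+\nabla S(\gamma_t)\,\dd t,\qquad\gamma_0=a,
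\end{equation}
for a Brownian motion $B$. Since $S$ is concave, \eqref{eq:radial} has pathwise uniqueness, so $\gamma$ is a function of $B$.

Write $\|h\|^2=\E\int_0^T|h_t|^2\dd t$ and put $C_1=2+2/\varepsilon_0$.

\begin{proposition}\label{prop:energy}
Let $h$ be bounded and progressively measurable, and let $\delta$ solve $\dot\delta_t=-\sH(\gamma_t)\delta_t+h_t$ with $\delta_0=0$. Then $\|\sN(\gamma)\delta\|\le C_1\|h\|$.
\end{proposition}
\begin{proof}
Since $\sH\ge0$, the process $\delta$ is bounded. By \eqref{eq:riccati}, the drift of $\langle\delta,\sH\delta\rangle$ is
\[
 |\sH\delta|^2+2\langle\sH\delta,h-\sH\delta\rangle=-|\sH\delta|^2+2\langle\sH\delta,h\rangle .
\]
Likewise, using $\sN=\sH+\sC$ and then \eqref{eq:key}, the drift of $\langle\delta,\sC\delta\rangle$ is
\begin{align*}
 |\sN\delta|^2-|\sH\delta|^2-2\langle\delta,\sR\delta\rangle+2\langle\sC\delta,h-\sH\delta\rangle
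 &=|\sC\delta|^2-2\langle\delta,\sR\delta\rangle+2\langle\sC\delta,h\rangle\\
 &\le-\varepsilon_0|\sC\delta|^2+2\langle\sC\delta,h\rangle .
\end{align*}
Both processes are nonnegative and start from zero. Stop them when $\gamma$ leaves a compact subset of $\fa_+$, take expectations and apply the Cauchy--Schwarz inequality. Letting the compact set exhaust $\fa_+$ gives $\|\sH\delta\|\le2\|h\|$ and $\|\sC\delta\|\le2\|h\|/\varepsilon_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unitary}}
Fix a smooth $f$ on $K/M$ and $\eta>0$. For a continuous path $\gamma$ in $\fa_+$, write $\mu^\gamma$ for the measure $\mu^\sigma$ with $\sigma_\alpha=1/(\alpha(\gamma)+\eta)$. Put $G(\gamma)=\mu^\gamma(f)$. We claim that the process \eqref{eq:radial} satisfies
\begin{equation}\label{eq:varG}
 \Var G(\gamma)\le C_1^2\,\E\mu^\gamma(|\nabla f|^2).
\end{equation}

Let $h$ be bounded and progressively measurable for the filtration of $B$. Let $\gamma^\epsilon$ solve \eqref{eq:radial} with $B$ replaced by $B+\epsilon\int_0^\cdot h\,\dd t$. By Girsanov's theorem, $\gamma^\epsilon$ is well defined, stays in $\fa_+$, and satisfies
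\begin{equation}\label{eq:girs}
 \E\Big[G(\gamma^\epsilon)\exp\Big(-\epsilon\int_0^Th\cdot\dd B-\frac{\epsilon^2}2\int_0^T|h|^2\dd t\Big)\Big]=\E\,G(\gamma).
\end{equation}
Concavity of $S$ gives $|\gamma^\epsilon_t-\gamma_t|\le\epsilon T\sup|h|$. The difference $\gamma^\epsilon-\gamma$ solves an ordinary differential equation, and each path $\gamma$ has compact range in $\fa_+$. Hence $(\gamma^\epsilon-\gamma)/\epsilon\to\delta$ uniformly on $[0,T]$, almost surely, with $\delta$ as in Proposition \ref{prop:energy}.

Let $w_\epsilon=W_2(\mu^{\gamma^\epsilon},\mu^\gamma)$. By Proposition \ref{prop:stab}, and because $\eta>0$, the ratio $w_\epsilon/\epsilon$ is bounded by a deterministic constant. The same proposition and \eqref{eq:mel} give
\[
 \limsup_{\epsilon\downarrow0}\frac{w_\epsilon^2}{\epsilon^2}\le\int_0^T2\sum_\alpha\frac{\alpha(\delta)^2}{\alpha(\gamma)^4}\,\dd t\le\int_0^T|\sN\delta|^2\,\dd t .
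\]
Taylor's formula along the geodesics of an optimal coupling shows that
\[
 |G(\gamma^\epsilon)-G(\gamma)|\le\mu^\gamma(|\nabla f|^2)^{1/2}w_\epsilon+\tfrac12\|\nabla^2f\|_\infty w_\epsilon^2 .
\]
We expand \eqref{eq:girs} to first order in $\epsilon$, and use bounded convergence, the Cauchy--Schwarz inequality and Proposition \ref{prop:energy}. This yields
\[
 \Big|\E\Big[G(\gamma)\int_0^Th\cdot\dd B\Big]\Big|=\lim_{\epsilon\downarrow0}\frac{|\E[G(\gamma^\epsilon)-G(\gamma)]|}{\epsilon}\le C_1\big(\E\mu^\gamma(|\nabla f|^2)\big)^{1/2}\|h\| .
\]
By the martingale representation theorem, such stochastic integrals are dense among the centred square-integrable functions of $B$. This proves \eqref{eq:varG}.

Here $\kappa_0=2$. Proposition \ref{prop:lsi}, \eqref{eq:varG} and the law of total variance show that the mixture $\E\mu^\gamma$ satisfies $\mathrm P(\frac12+C_1^2)$. As $\eta\to0$, this mixture converges weakly to the law of the flag of $Z_T$, by Proposition \ref{prop:stab}. As $T\to\infty$, the matrix $Z_T/T$ converges almost surely to the regular element $\Ad_k\rho$, so its flag converges to $kM$. Therefore $\mu_{a,\rho}$ satisfies $\mathrm P(\frac12+C_1^2)$. By continuity this holds for every $a\in\overline{\fa_+}$.

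To pass to $U(n)$, let $\bar f(U)=\int_Mf(Uz)\,\dd z$. The conditional measures on the cosets of $M=(\mathbb R/2\pi\mathbb Z)^n$ are uniform and satisfy $\mathrm P(1)$. Also $|\nabla\bar f|^2$ is at most the average of $|\nabla f|^2$ over the coset. Thus \eqref{eq:iz} with $(A,B)=(a,\rho)$ satisfies $\mathrm P(C_*)$, where $C_*=\frac32+C_1^2$.

Finally, left and right translations and inversion are isometries of $U(n)$. They allow us to diagonalise, order and exchange $A$ and $B$. The measure does not change if a scalar is added to $B$, or if a scalar factor is moved from $B$ to $A$. Every case of the theorem therefore reduces to $(A,B)=(a,\rho)$. \qed

\section{Transport inequalities for higher multiplicities}\label{sec:transport}

We return to the general setting and assume that $m_\alpha\ge3$ for all $\alpha$. Set
\[
 \kappa_1=\min_\alpha(m_\alpha-2)|\alpha|^2,\qquad C_\fg=\frac2{\kappa_0}+\frac8{\kappa_1}.
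\]

\begin{theorem}\label{thm:transport}
Let $a\in\overline{\fa_+}$. The following measures on $K/M$ satisfy $\mathrm T_2(C_\fg)$:
\begin{enumerate}
\item the law of the flag of $Z$, where $Z\in\fp$ has density proportional to $\exp(-\frac12|Z-a|^2-\varphi(\lambda(Z)))$ and $\varphi:\fa\to[0,\infty)$ is convex;
\item the Itzykson--Zuber measure $\mu_{a,b}$, for every $b\in\overline{\fa_+}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The function $\varphi$ need not be invariant under the Weyl group, so the law of $Z$ need not be log-concave. This is what allows us to prescribe the spectrum.
\end{remark}

\begin{proof}
In the first part, the conditional law of the flag given $\lambda(Z)=x$ is $\mu_{a,x}$, which is continuous in $x$. If $\varphi(x)=|x-b|^2/\epsilon$ and $\epsilon\to0$, then $\lambda(Z)\to b$ in probability. Hence the first part implies the second. By continuity we may assume $a\in\fa_+$. Denote the law in the first part by $\nu$.

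\emph{The radial action.} The potential associated with the drift $\nabla S_0$ is of Calogero--Moser type \cite{OP83}:
\begin{equation}\label{eq:V}
 V:=\tfrac12\big(\Delta S_0+|\nabla S_0|^2\big)=\sum_\alpha\frac{v_\alpha}{\alpha(\cdot)^2},\qquad
 v_\alpha=\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2}8\ge\frac{\kappa_1m_\alpha}8 ,
\end{equation}
where $m_{2\alpha}=0$ if $2\alpha$ is not a root. Let $\omega$ be a Brownian motion in $\fa$ started at $a$. Apply Girsanov's theorem and It\^o's formula to \eqref{eq:skew} on compact subsets of $\fa_+$, and let these exhaust $\fa_+$. We obtain $\nu=\E[w\,\mu^\sigma]/\E[w]$, where $\sigma_\alpha=1/\alpha(\omega)$ on $[0,1]$ and
\[
 w=\mathbf 1_{\{\omega([0,1])\subset\fa_+\}}\exp\Big(S_0(\omega_1)-\varphi(\omega_1)-\int_0^1V(\omega_t)\,\dd t\Big).
\]

\emph{Discretisation.} For $x=(x_1,\dots,x_J)\in\fa_+^J$ and $x_0=a$, define
\[
 \Phi(x)=\frac J2\sum_{j=1}^J|x_j-x_{j-1}|^2+\frac1J\sum_{j=1}^JV(x_j)-S_0(x_J)+\varphi(x_J).
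\]
Let $P$ be the probability measure on $\fa_+^J$ with density proportional to $e^{-\Phi}$. Let $\mu^x$ be the measure $\mu^\sigma$ with $\sigma_\alpha=1/\alpha(x_j)$ on $(\frac{j-1}J,\frac jJ]$, and put $\nu_J=\int\mu^xP(\dd x)$.

We check that $\nu_J\to\nu$ weakly. The measure $P$ is the law of $(\omega_{j/J})_j$ reweighted by $w_J$, where $w_J$ is obtained from $w$ by imposing the constraint only on the grid and replacing the integral by its Riemann sum. Since $V,\varphi\ge0$, all these weights are dominated by the integrable variable $\prod_\alpha|\alpha(\omega_1)|^{m_\alpha/2}$. Almost surely, $\omega$ either stays in $\fa_+$ or leaves its closure. In the first case $w_J\to w$, and the angular measures converge by Proposition \ref{prop:stab}. In the second case $w_J=w=0$ for large $J$. Dominated convergence now applies. It remains to prove $\mathrm T_2(C_\fg)$ for $\nu_J$.

\emph{Convexity.} For $p,q>0$ and $0<s<1$, convexity of $t\mapsto1/t$ gives
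\[
 \frac1{((1-s)p+sq)^2}\le\Big(\frac{1-s}p+\frac sq\Big)^2=\frac{1-s}{p^2}+\frac s{q^2}-s(1-s)\Big(\frac1p-\frac1q\Big)^2 .
\]
The squared difference on the right is exactly the cost in Proposition \ref{prop:stab}. The terms of $\Phi$ other than $V$ are convex. With $C'=8/\kappa_1$, we deduce from \eqref{eq:V} that
\begin{equation}\label{eq:conv}
 \Phi((1-s)x+sx')\le(1-s)\Phi(x)+s\Phi(x')-\frac{s(1-s)}{C'}W_2(\mu^x,\mu^{x'})^2 .
\end{equation}

Let $f$ be continuous on $K/M$, and put $G(x)=\mu^x(f)$ and $g(x)=\mu^x(Q_{C'}f)$. These functions are bounded and continuous. Integrating the definition of $Q_{C'}$ against an optimal coupling gives $g(x')-G(x)\le W_2(\mu^x,\mu^{x'})^2/C'$. By \eqref{eq:conv},
\[
 e^{-\Phi((1-s)x+sx')}\ge\big(e^{-sG(x)-\Phi(x)}\big)^{1-s}\big(e^{(1-s)g(x')-\Phi(x')}\big)^s .
\]
The Pr\'ekopa--Leindler inequality on the convex set $\fa_+^J$ yields $P(e^{-sG})^{1-s}P(e^{(1-s)g})^s\le1$. Raising this to the power $1/s$ and letting $s\to0$, we find $P(e^g)\le e^{P(G)}$.

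Finally put $C''=2/\kappa_0$, so that $C_\fg=C'+C''$. The triangle and Cauchy--Schwarz inequalities give $Q_{C_\fg}f\le Q_{C''}Q_{C'}f$. Each $\mu^x$ satisfies $\mathrm T_2(C'')$, by Proposition \ref{prop:lsi}. Therefore
\[
 \nu_J\big(e^{Q_{C_\fg}f}\big)\le\int\mu^x\big(e^{Q_{C''}Q_{C'}f}\big)P(\dd x)\le P(e^g)\le e^{P(G)}=e^{\nu_J(f)},
\]
and (F2) completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The noisy Brockett flow}
\begin{corollary}\label{cor:brockett}
Let $P_t$ be the semigroup of \eqref{eq:brockett} on any orbit of Hermitian $n\times n$ matrices, and let $\pi\propto e^{\beta\Tr(DX)}\dd X$ be the Gibbs measure on that orbit. For all $n$, all $\beta\ge0$ and all $f\in L^2(\pi)$,
\[
 \|P_tf-\pi(f)\|_{L^2(\pi)}\le e^{-t/C_*}\|f-\pi(f)\|_{L^2(\pi)} .
\]
\end{corollary}
\begin{proof}
Let $\Xi_l$ be the vector field $X\mapsto[\xi_l,X]$, and let $E(X)=\Tr(DX)$. Then $\Xi_lE=\langle\xi_l,[D,X]\rangle$, so $\sum_l(\Xi_lE)\Xi_l$ is the field $[X,[X,D]]$. The last two terms of \eqref{eq:brockett} thus generate the symmetric diffusion with Dirichlet form $\sum_l\pi((\Xi_lf)^2)$. The first term generates conjugation by $e^{itD}$, which preserves $\pi$ and so is antisymmetric. For smooth $f$ it follows that
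\[
 \frac{\dd}{\dd t}\Var_\pi(P_tf)=-2\sum_l\pi\big((\Xi_lP_tf)^2\big).
\]
The sum $\sum_l(\Xi_lf)^2$ is the squared gradient of $U\mapsto f(UBU^*)$ on $U(n)$. We conclude by Theorem \ref{thm:unitary} with $A=\beta D$ and Gr\"onwall's lemma.
\end{proof}

\subsection{Symplectic Itzykson--Zuber measures}
For $\fg=\mathfrak{gl}_n(\mathbb H)$ we have $\kappa_0=6$ and $\kappa_1=4$. Theorem \ref{thm:transport} and (F3) give the following.

\begin{corollary}\label{cor:sp}
For all $n\ge2$ and all spectra $a$ and $b$, the measure $\mu_{a,b}$ on $Sp(n)/Sp(1)^n$ satisfies $\mathrm T_2(7/3)$. Its Langevin diffusion has spectral gap at least $6/7$. Every $1$-Lipschitz function $f$ satisfies
\[
 \mu_{a,b}\big(f\ge\mu_{a,b}(f)+t\big)\le e^{-3t^2/7},\qquad t\ge0 .
\]
\end{corollary}

Taking $\varphi=0$ in Theorem \ref{thm:transport} gives the same concentration for the eigenvector flag of $A+W$. Here $W$ belongs to the Gaussian symplectic ensemble, and the deterministic matrix $A$ may have arbitrarily small eigenvalue gaps.

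\subsection{Optimality}
Consider either matrix case, with $m_\alpha=m\in\{2,4\}$ and $n\ge2$. Take $b=\rho$ and $a=ta^\circ$, where $a^\circ_1=a^\circ_2>a_3^\circ>\dots>a_n^\circ$. The measure $\mu_{a,b}$ is invariant under the subgroup $U(2)$ or $Sp(2)$ acting on the first two rows. As $t\to\infty$ it concentrates on the maximisers of $\langle a^\circ,\Ad_kb\rangle$, which form the orbit of $eM$ under this subgroup. That orbit is an $m$-sphere of radius $1/\sqrt2$, and the limit is its uniform measure.

The function $f(k)=|k_{11}|^2-\frac12$ restricts to a first spherical harmonic on this sphere, and its normal derivatives vanish there. Consequently $\mu_{a,b}(|\nabla f|^2)/\Var_{\mu_{a,b}}(f)\to2m$. In every dimension, the infimum of the spectral gap over the parameters therefore lies in $[1/C_*,4]$ in the setting of Theorem \ref{thm:unitary}, and in $[6/7,8]$ in that of Corollary \ref{cor:sp}.

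\section{Summary and discussion}

We have shown that the relaxation time of the noisy Brockett flow is bounded independently of the dimension, the orbit and the temperature. We have also proved a dimension-free transport inequality for every symplectic Itzykson--Zuber measure. In both cases the equilibrium is a limit of mixtures of the measures $\mu^\sigma$. The action of $M$ controls the fluctuations within each of these, and the radial dynamics controls the fluctuations between them.

Two cases remain open. For $U(n)$ the potential \eqref{eq:V} vanishes, and our substitute \eqref{eq:key} relies on the product formula \eqref{eq:S}. We expect Theorem \ref{thm:unitary} to hold for two arbitrary spectra, but we have not proved it. For the orthogonal group the potential is concave and $M$ is finite, so both halves of the argument would need replacing. We have also made no attempt to optimise $C_*$, and the value given by our proof is very large.

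\appendix
\section{Auxiliary results and proofs}\label{app:aux}

This appendix proves the two inequalities of Lemma \ref{lem:forms}.

\subsection{Proof of (\ref{eq:mel})}
Expand $|\sN y|^2=\sum_i\big(\sum_{j\ne i}y_{ij}x_{ij}^{-2}\big)^2$ and group the cross terms by triples of indices. This is the symmetrisation used for the Cauchy integral in \cite{MV95}. Since $x_{il}=x_{ij}+x_{jl}$ and $y_{il}=y_{ij}+y_{jl}$, we obtain
\[
 |\sN y|^2=2\sum_{i<j}\frac{y_{ij}^2}{x_{ij}^4}+2\sum_{i<j<l}\frac1{x_{il}^2}\Big(\frac{y_{ij}}{x_{ij}}-\frac{y_{jl}}{x_{jl}}\Big)^2 ,
\]
and the last sum is nonnegative. \qed

\subsection{Proof of (\ref{eq:key})}
We compare both sides with the quadratic form
\[
 \mathcal D(y)=\sum_{i<j}\frac{1+j-i}{(1+x_{ij})^3}\,y_{ij}^2 .
\]
Inequality \eqref{eq:key} follows from Lemmas \ref{lem:lower} and \ref{lem:upper} below, with $\varepsilon_0=\varepsilon_1/C_2$. We begin with a fact about one variable.

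\begin{lemma}\label{lem:r}
The function $r=c^{-1/2}$ is even, convex and $1$-Lipschitz, and $r(t)\ge\max(\sqrt3,|t|)$. The function $L$ is concave on $[0,\infty)$. For $u<v$,
\begin{equation}\label{eq:chord}
 L(v)-L(u)\ge\frac{v-u}{r(u)r(v)} .
\end{equation}
\end{lemma}
\begin{proof}
The function $c$ is even, $c(0)=1/3$, and $0<c(t)\le t^{-2}$. The sign of $r''$ is that of $3c'^2-2cc''$. A direct computation gives
\begin{align*}
 \tfrac14t^4\sinh^4t\,(3c'^2-2cc'')&=(t^2+\tfrac32)(\cosh2t-1)-3t\sinh2t+t^4+3t^2\\
 &=\sum_{q\ge4}(q-3)(q-\tfrac12)\frac{(2t)^{2q}}{(2q)!}\ \ge\ 0 .
\end{align*}
So $r$ is convex. Being even, it increases on $[0,\infty)$, which gives $r\ge\sqrt3$ and the concavity of $L$. Since $r(t)/t\to1$ as $t\to\infty$, convexity also gives $|r'|\le1$. To obtain \eqref{eq:chord}, bound $r$ by its chord in the integral $L(v)-L(u)=\int_u^vr^{-2}$.
\end{proof}

\begin{lemma}\label{lem:lower}
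There is a universal $\varepsilon_1>0$ such that $2\langle y,\sR y\rangle-|\sC y|^2\ge\varepsilon_1\mathcal D(y)$.
\end{lemma}
\begin{proof}
Write $c_{ij}=c(x_{ij})$ and $r_{ij}=r(x_{ij})$, including when $i=j$. We have $(\sC y)_l=\sum_ic_{li}y_{li}$ and $2y_{li}y_{lj}=y_{li}^2+y_{lj}^2-y_{ij}^2$. Hence
\[
 |\sC y|^2=\sum_{i<j}y_{ij}^2\sum_{l=1}^n\big(c_{ij}c_{il}+c_{ij}c_{jl}-c_{il}c_{jl}\big).
\]
Lemma \ref{lem:r} gives $|r_{il}-r_{jl}|\le x_{ij}\le r_{ij}$. The inner summand therefore equals
\[
 \frac{r_{il}^2+r_{jl}^2-r_{ij}^2}{r_{ij}^2r_{il}^2r_{jl}^2}\le\frac{2c_{ij}}{r_{il}r_{jl}} .
\]
On the other hand, $m_{ij}=\sum_l(L(x_{il})-L(x_{jl}))$. For $u<v$ and $t=v-u$, define
\[
 \tau(u,v)=\frac2{t^3}\Big(L(v)-L(u)-\frac{t^3c(t)}{r(u)r(v)}\Big).
\]
We have shown that
\[
 2\langle y,\sR y\rangle-|\sC y|^2\ge\sum_{i<j}y_{ij}^2\sum_{l=1}^n\tau(x_{jl},x_{il}).
\]
By \eqref{eq:chord} and the identity $1-t^2c(t)=t^2/\sinh^2t$,
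\begin{equation}\label{eq:tau}
 \tau(u,v)\ge\frac{2(L(v)-L(u))}{t\sinh^2t}>0 .
\end{equation}

For the $1+j-i$ indices with $i\le l\le j$ we have $x_{jl}\le0\le x_{il}$. It thus suffices to show that $\tau(u,v)\ge\varepsilon_1(1+t)^{-3}$ when $u\le0\le v$. In that case concavity gives $L(v)-L(u)=L(v)+L(|u|)\ge L(t)$.

If $t\le10$, then \eqref{eq:tau} gives $\tau\ge L(10)/(5\sinh^210)$. If $t\ge10$, we use $L(t)\ge1-1/t$ together with
\[
 \frac{t^3c(t)}{r(u)r(v)}\le\frac{|u|+v}{r(u)r(v)}\le\frac1{r(u)}+\frac1{r(v)}\le\frac1{\sqrt3}+\frac2t ,
\]
where the last step holds because $\max(|u|,v)\ge t/2$. This gives $\tau\ge2t^{-3}(1-1/\sqrt3-3/10)\ge t^{-3}/5$.
\end{proof}

\begin{lemma}\label{lem:upper}
There is a universal $C_2$ such that $|\sC y|^2\le C_2\mathcal D(y)$.
\end{lemma}
\begin{proof}
We first show that every set $J$ of indices satisfies
\begin{equation}\label{eq:block}
 |J|\sum_{i,j\in J}y_{ij}^2\le32\sum_{i,j\in J}(1+|i-j|)\,y_{ij}^2 .
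\end{equation}
Fix $i,j\in J$ and put $w_l=1+\min(|i-l|,|j-l|)$. For each integer $q\ge1$, at most $4q$ indices $l$ have $w_l\le q$. Hence $\sum_{l\in J}w_l\ge|J|^2/8$. Multiplying $y_{ij}^2\le2y_{il}^2+2y_{jl}^2$ by $w_l$ and summing over $l\in J$ gives
\[
 \frac{|J|^2}8\,y_{ij}^2\le2\sum_{l\in J}(1+|i-l|)y_{il}^2+2\sum_{l\in J}(1+|j-l|)y_{jl}^2 .
\]
Summing over $i,j\in J$ proves \eqref{eq:block}.

Now write $\sC=\sum_{p\ge0}\sC_p$, where $\sC_p$ retains the pairs with $2^p\le1+|x_{ij}|<2^{p+1}$. Since $c(t)\le\min(\frac13,t^{-2})\le4(1+|t|)^{-2}$, the weights of $\sC_p$ are at most $4^{1-p}$. Fix $p$, put $\ell=2^{p+1}$, and for $q\in\mathbb Z$ let
\[
 J_q=\{i:(q-1)\ell\le x_i<(q+2)\ell\}.
\]
If $q\ell\le x_i<(q+1)\ell$, then every index paired with $i$ in $\sC_p$ lies in $J_q$. By the Cauchy--Schwarz inequality and \eqref{eq:block},
\[
 |\sC_py|^2\le16^{1-p}\sum_q|J_q|\sum_{i,j\in J_q}y_{ij}^2\le32\cdot16^{1-p}\sum_q\sum_{i,j\in J_q}(1+|i-j|)\,y_{ij}^2 .
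\]
Each pair belongs to at most three of the sets $J_q$, and within each set $1+|x_{ij}|\le7\cdot2^p$. Consequently $|\sC_py|^2\le C_3\,2^{-p}\mathcal D(y)$ for a universal $C_3$. Taking square roots and summing over $p$ completes the proof.
\end{proof}

\end{document}
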